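\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title{\Large\bf A short proof of the blowup criterion for the Navier--Stokes\\
equation in critical Besov spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Wang proved that, in dimensions $d\ge4$, the
$\dot B^{-1+d/p}_{p,q}(\R^d)$ norm of a mild solution to the Navier--Stokes
equation, $d<p,q<\infty$, is unbounded near a finite blowup time. We give a
short proof, valid for all $d\ge 3$. The nonlinear analysis reduces to one
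differential inequality for the energy weighted by the backward heat flow of
$|x|^{-\gamma}$, with $\gamma$ slightly below $d$. No splitting of the data,
partial regularity theory, weak--strong uniqueness or profile decomposition is
needed. As a by-product, the same weight gives a short proof of the local
$\epsilon$-regularity criterion of Li and Wang.
\end{abstract}

\section{Introduction}

We study the incompressible Navier--Stokes equation (NS)
\begin{equation}\label{ns}
\partial_tu-\Delta u+u\cdot\nabla u+\nabla P=0,\qquad \dv u=0,\qquad u(\cdot,0)=u_0,
\end{equation}
for a velocity $u$ and a pressure $P$ on $\R^d$, $d\ge3$. The map
$u\mapsto\lambda u(\lambda x,\lambda^2t)$ takes solutions to solutions, and a
space of data whose norm it preserves is called critical. Examples are $L^d$
and $\dot B^{s_p}_{p,q}$, where
\[
s_p:=-1+\frac dp .
\]
A mild solution is a solution of
\begin{equation}\label{duhamel}
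u(t)=e^{t\Delta}u_0-\int_0^tK_{t-s}*(u\otimes u)(s)\,ds,
\end{equation}
where $K_t$ is the kernel of $e^{t\Delta}\mathbb P\dv$ and $\mathbb P$ is the
Leray projection.

Escauriaza, Seregin and \v Sver\'ak \cite{ESS} showed that a bound in
$L^3(\R^3)$ prevents blowup. They rescaled around a singularity and applied
backward uniqueness to the vorticity of the limit. For $L^d(\R^d)$, $d\geq4$,
see Dong and Du \cite{DD}, Dong and Wang \cite{DW}, and the quantitative result
of Palasek \cite{Pa}. In three dimensions, Gallagher, Koch and Planchon
\cite{GKP} reached the spaces $\dot B^{s_p}_{p,q}$ by profile decomposition.
Albritton \cite{Al} used instead a Calder\'on splitting of the data, and showed
that the norm even tends to infinity. Li and Wang \cite{LW} carried the
splitting method to higher dimensions. The case $4\le d<p,q<\infty$ of the
following statement is their blowup criterion.

\begin{thm}\label{main}
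Let $3\le d<p<\infty$ and $1\le q<\infty$. Let $u$ be the mild solution with
divergence free datum $u_0\in\dot B^{s_p}_{p,q}(\R^d)$, and let $T_*$ be its
maximal existence time. If $T_*<\infty$, then
\[
\limsup_{t\to T_*}\|u(t)\|_{\dot B^{s_p}_{p,q}}=\infty .
\]
\end{thm}

The purpose of this paper is to give a simpler proof. We keep the outline of
\cite{ESS} and, like \cite{GKP,Al,LW}, quote its two linear uniqueness theorems.
What changes is the nonlinear part. We test the energy identity with
\[
w=e^{(t_0-t)\Delta}|\cdot-x_0|^{-\gamma},\qquad \gamma=d-\frac dp .
\]
This exponent does three jobs. Since $\gamma>d-2d/p$, the weighted energy of $u$
itself is finite, so $u$ need not be split. Since $\gamma<d$, the Riesz
transforms are bounded with this weight, so $P$ need not be decomposed. Since
$\gamma>d-1$, the weighted energy controls $|u(x_0,t_0)|$ through a single use
of \eqref{duhamel}, so there is no induction on scales.

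The outcome is a regularity criterion, Proposition~\ref{crit}, that involves
only a mollification of $u$ and is therefore stable under weak convergence. It
supplies the three facts that the outline requires: regularity of the limit
near spatial infinity, its regularity on some time intervals, and the final
contradiction. In contrast to \cite{LW}, we do not have to locate a singular
point, show that the limit is a suitable weak solution, or solve a perturbed
equation and prove weak--strong uniqueness for it.

Several ingredients are borrowed. Backward caloric test functions go back to
Scheffer and to Caffarelli, Kohn and Nirenberg \cite{CKN}. Energy estimates with
power weights of Muckenhoupt type appear in \cite{CKN} and in Fern\'andez-Dalgo
and Lemari\'e-Rieusset \cite{FL}. The inequality
$\|u\|_4^2\le C\|u\|_{\dot B^{-1}_{\infty,\infty}}\|\nabla u\|_2$ was applied to
the local energy in \cite{LW} and by Seregin and Zhou \cite{SZ}, whose
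three-dimensional result is the counterpart of \eqref{apriori} below. We use its
pointwise form, obtained by the method of Hedberg \cite{He}; see Chamorro
\cite{Ch}. Letting the low frequencies govern the growth of an energy is in the
spirit of Cheskidov and Shvydkoy \cite{CS}, and passing from Morrey bounds to
boundedness by a representation formula is in that of O'Leary \cite{OL}. The
contribution here is the choice of $w$ and the short argument it permits.

The other main result of \cite{LW} is a local $\epsilon$-regularity criterion.
Our proof of Theorem~\ref{main} does not use it, but the same weight proves it
as well.

\begin{defn}[Suitable weak solution \cite{LW}]
Let $Q(1)=B(1)\times(-1,0)$. A distributional solution $(u,P)$ of {\rm NS} on
$Q(1)$ is suitable if
\[
u\in L^\infty(-1,0;\dot B^{-1}_{\infty,\infty}(\R^d)\cap L^2(B(1))),\qquad
\nabla u\in L^2(Q(1)),\qquad P\in L^{3/2}(Q(1)),
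\]
and, for $-1<t<0$ and all smooth $\varphi\ge0$ vanishing near the parabolic
boundary,
\begin{equation}\label{lei}
\int|u(t)|^2\varphi(t)+2\int_{-1}^t\!\int|\nabla u|^2\varphi
\le\int_{-1}^t\!\int|u|^2(\partial_t\varphi+\Delta\varphi)+(|u|^2+2P)\,u\cdot\nabla\varphi .
\end{equation}
\end{defn}

\begin{thm}\label{local}
Given $d\ge3$ and $M$, there are $\epsilon_1,C>0$ with the following property.
If $(u,P)$ is a suitable weak solution on $Q(1)$ with
\[
\|u\|_{L^\infty(-1,0;\dot B^{-1}_{\infty,\infty})}\le M,\qquad
\operatorname*{ess\,sup}_{-1<t<0}\int_{B(1)}|u|^2\le\epsilon_1,\qquad
\int_{Q(1)}\big(|\nabla u|^2+|P|\big)\le1,
\]
then $|u|\le C$ almost everywhere in $Q(1/2)$.
\end{thm}

\begin{rem}
The criterion in \cite{LW} requires also that
$\int_{Q(1)}(|\nabla u|^2+|u||P|)$ and
$\int_{-1}^0\|P\|_{L^1(B(1))}^\alpha\,dt$ be small, where $1<\alpha<2$. By
H\"older's inequality it is contained in Theorem~\ref{local}.
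\end{rem}

We write $\jp y=(1+|y|^2)^{1/2}$, $\|\cdot\|_a=\|\cdot\|_{L^a(\R^d)}$ and
\[
S_r=e^{r^2\Delta}.
\]
For $z_0=(x_0,t_0)$ we put $Q(z_0,r)=B(x_0,r)\times(t_0-r^2,t_0)$, and we omit
the centre when it is the origin. The Hardy--Littlewood maximal operator is
$\mathcal M$, the Riesz transforms are $\mathcal R_i$, and
$P_U=\mathcal R_i\mathcal R_j(U_iU_j)$, with repeated indices summed. Unless
otherwise indicated, constants depend only on $d,p,q$ and on the bound $M$
introduced below.

Section~\ref{prelim} lists the quoted results and estimates the energy flux.
Section~\ref{eps} derives the regularity criterion, and Section~\ref{mild}
proves Theorem~\ref{main}. Theorem~\ref{local} is proved in Section~\ref{sws},
which relies on Section~\ref{prelim} only.

\section{Preliminary estimates}\label{prelim}

For $s<0$ we use the heat flow definition of the Besov norm
\cite[Chapter 2]{BCD},
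\[
\|f\|_{\dot B^s_{a,q}}=\big\|\,r^{-s}\|S_rf\|_a\big\|_{L^q((0,\infty),\,dr/r)}.
\]
The space $\dot B^{s_p}_{p,q}$ embeds in $\dot B^{-1}_{\infty,\infty}$,
$\dot B^{s_p}_{p,\infty}$ and $\dot B^{-1}_{\infty,q}$. Hence a bound on
$\|f\|_{\dot B^{s_p}_{p,q}}$ provides a number $M$ such that
\begin{align}
r\|S_rf\|_\infty&\le M\quad\text{for all }r>0,\tag{B1}\label{B1}\\
r^{1-d/p}\|S_rf\|_p&\le M\quad\text{for all }r>0,\tag{B2}\label{B2}\\
\int_0^\infty\big(r\|S_rf\|_\infty\big)^q\,\frac{dr}r&\le M^q.\tag{B3}\label{B3}
\end{align}
Each condition is invariant under $f\mapsto\lambda f(x_0+\lambda\,\cdot)$.

We quote three standard facts.
\begin{itemize}
\item[(a)] \emph{Local theory} \cite{Gi,LR}; see also \cite[Section 4]{Al}. The
solution in Theorem~\ref{main} lies in $C([0,T_*);\dot B^{s_p}_{p,q})$ and is
smooth for $t>0$, with pressure $P_u$. For every $k\geq 0$,
$\nabla^ku\in L^\infty_{loc}((0,T_*);L^p\cap L^\infty)$. If $T_*<\infty$, then
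$\limsup_{t\to T_*}\|u(t)\|_\infty=\infty$.

(For the last point: a bounded solution stays bounded in $L^p$ by Gronwall's
inequality, so the $L^p$ theory continues it. The continuation stays in the
Besov space because $\|K_t*g\|_{\dot B^{s_p}_{p,q}}\le Ct^{-d/2p}\|g\|_p$.)

\item[(b)] \emph{Oseen kernel} \cite[Proposition 11.1]{LR}. For $k\ge0$,
$|\nabla^kK_t(x)|\le C_k(\sqrt t+|x|)^{-d-1-k}$.

\item[(c)] \emph{Muckenhoupt weights} \cite[Chapter V]{St}. The operators
$\mathcal M$ and $\mathcal R_i$ are bounded on $L^a(\jp y^{-b}dy)$ for
$1<a<\infty$ and $0\le b<d$.
\end{itemize}

We also quote backward uniqueness and unique continuation for the heat operator
\cite[Theorems 5.1 and 4.1]{ESS}, which hold in every dimension.

\begin{thm}\label{carleman}
Let $\Omega$ be a half space or $\R^d$, and let $I=(t_1,t_2)$ be bounded. Let
$\omega$ be a vector valued function such that, for some constant $N$,
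\begin{equation}\label{vort}
\omega,\ \nabla\omega,\ \nabla^2\omega,\ \partial_t\omega\in L^\infty(\Omega\times I),\qquad
|\partial_t\omega-\Delta\omega|\le N(|\omega|+|\nabla\omega|)\ \text{ a.e.}
\end{equation}
Then $\omega=0$ on $\Omega\times I$ in each of the following cases:
\begin{itemize}
\item[\rm(i)] $\Omega$ is a half space and $\omega(\cdot,t_2)=0$;
\item[\rm(ii)] $\Omega=\R^d$ and $\omega=0$ on $B\times I$ for some ball $B$.
\end{itemize}
\end{thm}

Now we introduce the weight. Fix $p\in(d,\infty)$ and set
\[
\kappa=\frac d{2p}\in\Big(0,\frac12\Big),\qquad \gamma=d-2\kappa,\qquad
\beta=2-2\kappa>1,\qquad \delta=\frac\kappa\gamma,\qquad W=e^{\Delta}|\cdot|^{-\gamma}.
\]
The function $|y|^{-\gamma}\ge\jp y^{-\gamma}$ is the sum of an integrable
function with compact support and a smooth function whose $k$-th derivatives
are $O(\jp y^{-\gamma-k})$. Therefore
\begin{equation}\label{W}
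W\ge c\jp y^{-\gamma},\qquad |\nabla^kW|\le C_k\jp y^{-\gamma-k}\quad(k\ge0).
\end{equation}
For a vector field $U$, define its energy, dissipation and flux by
\[
E(U)=\int|U|^2W,\qquad D(U)=\int|\nabla U|^2W,\qquad
F(U)=\int\big(|U|^2+2|P_U|\big)|U||\nabla W| .
\]
The next lemma is the basic nonlinear estimate of the paper.

\begin{lem}\label{flux}
There are $\eta\in(0,1)$ and $C_0$ with the following property. Let $U$ satisfy
\eqref{B1} and $E(U)+D(U)<\infty$, and put
\[
L(U)=\sup_{y\in\R^d}\ \jp y^{-\kappa}|S_\eta U(y)| .
\]
Then
\begin{equation}\label{FL}
F\le D+C_0LE,\qquad L\le C\min\{1,E^\delta\}.
\end{equation}
If $U$ also satisfies \eqref{B2}, then
\begin{equation}\label{ED}
E^2\le C(1+D).
\end{equation}
\end{lem}

\begin{proof}
Let $g=\mathcal M|\nabla U|$, so that $\int g^2W\le CD$ by (c). We have
$U-S_hU=-\int_0^{h^2}\dv e^{s\Delta}\nabla U\,ds$, and the integrand is at most
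$Cs^{-1/2}g$ in size. Thus, almost everywhere,
\begin{equation}\label{hedberg}
|U-S_hU|\le Chg\quad(h>0),\qquad |U|^2\le CMg,
\end{equation}
where the second bound follows by optimizing $|U|\le M/h+Chg$ in $h$.

Since $|\nabla W|\le C\jp y^{-\gamma-\kappa}$ and $\gamma+\kappa<d$, H\"older's
inequality and (c) with $a=3/2$ remove the pressure from $F$. Using then
\eqref{hedberg}, we get
\[
F\le C\int|U|^3\jp y^{-\gamma-\kappa}
\le C\int\big(|U|^2|S_\eta U|+M\eta g^2\big)\jp y^{-\gamma-\kappa}
\le C_0LE+CM\eta D,
\]
with constants independent of $\eta$. Fix $\eta$ so that $CM\eta\le1$.

By \eqref{B1}, $|S_\eta U|\le M/\eta$, so $L\le C$. The kernel of $S_\eta$ at
$y-y'$ is at most $C\jp{y-y'}^{-\gamma}\le C\jp y^\gamma W(y')$, whence
$|S_\eta U|^2\le S_\eta|U|^2\le C\jp y^\gamma E$. As $2\delta<1$, the two
bounds combine to $|S_\eta U|\le C(\jp y^\gamma E)^\delta=C\jp y^\kappa E^\delta$.
This proves \eqref{FL}.

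Finally, $W\in L^{p/(p-2)}$ because $\gamma>d-2d/p$. For $h\le1$,
\eqref{hedberg} and \eqref{B2} therefore give
\[
E\le C\|S_hU\|_p^2+Ch^2D\le C(h^{-2}+h^2D).
\]
The choice $h=(1+D)^{-1/4}$ yields \eqref{ED}.
\end{proof}

We close with the scaling of these quantities. Given $u(x,t)$ and
$z_0=(x_0,t_0)$, put, for $t<t_0$,
\begin{equation}\label{Ur}
r=\sqrt{t_0-t},\qquad U_r(y)=r\,u(x_0+ry,t),\qquad
w(x,t)=r^{-\gamma}W\Big(\frac{x-x_0}r\Big).
\end{equation}
Then $w=e^{(t_0-t)\Delta}|\cdot-x_0|^{-\gamma}$, so $\partial_tw+\Delta w=0$. A
change of variables gives, at time $t$,
\begin{equation}\label{scale}
\begin{gathered}
\int|u|^2w=r^{-\beta}E(U_r),\qquad \int|\nabla u|^2w=r^{-\beta-2}D(U_r),\\
\int\big(|u|^2+2|P_u|\big)|u||\nabla w|=r^{-\beta-2}F(U_r).
\end{gathered}
\end{equation}
In the same way, (b) and $\jp y^{-d-1}\le CW$ give
\begin{equation}\label{oseen}
\big|K_{r^2}*(u\otimes u)(x_0,t)\big|\le Cr^{-3}E(U_r).
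\end{equation}

\section{$\epsilon$-regularity criterion}\label{eps}

Call $u$ \emph{admissible} on a compact interval $J$ if it is a smooth mild
solution on $\R^d\times J$, if $\nabla^ku\in L^\infty(J;L^p\cap L^\infty)$ for
all $k\geq0$, and if every $u(t)$ satisfies \eqref{B1}--\eqref{B3}. No constant
below depends on the norms of $\nabla^ku$. We write $E(r)$ for $E(U_r)$, and
similarly for $D$, $F$ and $L$.

\begin{lem}\label{energy}
Let $u$ be admissible on $J$ and let $z_0\in\R^d\times\R$. For almost every
$r>0$ with $t_0-r^2\in J$,
\begin{equation}\label{ode}
-rE'+\beta E+2D\le2C_0LE .
\end{equation}
Moreover, there is a constant $A$ such that
\begin{equation}\label{apriori}
E\big(\rho\,u(x_0+\rho\,\cdot,t)\big)\le A\qquad
\text{whenever }\ x_0\in\R^d,\ \ [t-3\rho^2,t]\subset J .
\end{equation}
\end{lem}

\begin{proof}
Multiply \eqref{ns} by $2uw$ and integrate. As $\partial_tw+\Delta w=0$,
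\[
\frac d{dt}\int|u|^2w+2\int|\nabla u|^2w=\int(|u|^2+2P_u)\,u\cdot\nabla w .
\]
The integrations by parts are legitimate: $u$, $P_u$ and their spatial
derivatives lie in $L^p$, $u$ is bounded, and $w$ and its derivatives lie in
$L^{p/(p-2)}$. Since $\frac d{dt}=-\frac1{2r}\frac d{dr}$, \eqref{scale} turns
this identity into $-rE'+\beta E+4D\le2F$. Now \eqref{ode} follows from
\eqref{FL}.

For \eqref{apriori}, take $t_0=t+\rho^2$ and $r=2\rho e^{-\tau}$ with
$0\le\tau\le\log2$. By \eqref{ode}, \eqref{ED} and $L\le C$,
\[
\frac{dE}{d\tau}\le CE-2D\le C'-2cE^2 .
\]
Suppose $cE^2>C'$ at $\tau=\log2$. Then this holds on all of $[0,\log 2]$,
because $E$ decreases wherever it holds. Hence $\frac d{d\tau}E^{-1}\ge c$
there, and $E\le(c\log2)^{-1}$ at $\tau=\log2$. In either case \eqref{apriori}
follows.
\end{proof}

Fix $\mu\in(1,\beta)$. By \eqref{FL} there is $\epsilon>0$ such that
$E\le\epsilon$ implies $2C_0L\le\beta-\mu$. Fix $\theta\in(0,1)$ with
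$\theta^\beta Ae^{2C_0}<\epsilon$, and define
\begin{equation}\label{Lambda}
\Lambda(u;z_0,\rho)=\int_{\theta\rho}^\rho L(U_r)\,\frac{dr}r
=\int_{\theta\rho}^\rho\sup_y\ \jp y^{-\kappa}\big|S_{\eta r}u(x_0+ry,\,t_0-r^2)\big|\,dr .
\end{equation}

\begin{prop}\label{crit}
If $u$ is admissible on $[t_0-4\rho^2,t_0]$ and $\Lambda(u;z_0,\rho)\le1$, then
$|u(z_0)|\le C_*/\rho$, where $C_*$ depends only on $d,p,M$.
\end{prop}

\begin{proof}
Let $r_0=\theta\rho$. We have $E(\rho)\le A$ by \eqref{apriori}, so \eqref{ode}
and Gronwall's inequality give
\[
E(r_0)\le\theta^\beta Ae^{2C_0\Lambda}<\epsilon .
\]
Wherever $E\le\epsilon$, \eqref{ode} gives $rE'\ge\mu E$. Thus $E$ stays below
$\epsilon$ as $r$ decreases from $r_0$, and $E(r)\le\epsilon(r/r_0)^\mu$ for
$0<r\le r_0$. Apply \eqref{duhamel} from time $t_0-r_0^2$, and substitute
$s=t_0-r^2$. By \eqref{B1}, \eqref{oseen} and $\mu>1$,
\[
|u(z_0)|\le\frac M{r_0}+C\int_0^{r_0}\frac{E(r)}{r^2}\,dr\le\frac C{r_0}.\qedhere
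\]
\end{proof}

As in Serrin's interior theorem \cite{Se}, a bound on $u$ yields bounds on its
spatial derivatives.

\begin{lem}\label{serrin}
If $u$ is admissible on $[t_0-4\rho^2,t_0]$ and $|u|\le C_*/\rho$ on
$Q(z_0,\rho)$, then $|\nabla^ku(z_0)|\le C_k\rho^{-k-1}$ for all $k\geq0$.
\end{lem}

\begin{proof}
Rescale to $z_0=0$ and $\rho=1$. Then $E(u(t))\le A$ for $-1\le t\le0$. Suppose
that $u(t)$ is bounded in the H\"older space $C^a(B(R))$ for $-R^2\le t\le0$,
where $R\leq 1$ and $2a$ is a nonnegative integer. This holds for $a=0$, $R=1$.

Take $\chi\in C_0^\infty(B(R))$ equal to $1$ on $B(3R/4)$. Apply
\eqref{duhamel} from time $-R^2$, and split $u\otimes u$ by means of $\chi$ and
$1-\chi$. On $Q(R/2)$, all spatial derivatives of the linear term are bounded,
by \eqref{B1}. So are those of the term with $1-\chi$, since by (b)
\[
|\nabla^kK_s(x-x')|\le C_{k,R}W(x')\qquad\text{for }|x|\le R/2,\ \ |x'|\ge3R/4 .
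\]
The term with $\chi$ is bounded in $C^{a+1/2}$, since (b) gives
$\|K_s*g\|_{C^{a+1/2}}\le C_as^{-3/4}\|g\|_{C^a}$ for $s\le1$. So we may replace
$(a,R)$ by $(a+\frac12,R/2)$. Do this $2k$ times.
\end{proof}

\section{Mild solution in critical Besov space}\label{mild}

Suppose that Theorem~\ref{main} fails, so that $T_*<\infty$ and $u$ is bounded
in $\dot B^{s_p}_{p,q}$ on $[0,T_*)$. By (a), $u$ is admissible on every compact
subinterval of $(0,T_*)$, with one fixed $M$.

\subsection{Limiting process}

By (a) there are points $(x_n,t_n)$ with $t_n\to T_*$ and
$N_n:=|u(x_n,t_n)|\to\infty$. The interval $[N_n^{-1/2},N_n^{-1/4}]$ has measure
$\frac14\log N_n$ with respect to $dr/r$. By \eqref{B3} it contains a number
$\lambda_n$ with
\[
\big(\lambda_n\|S_{\lambda_n}u(t_n)\|_\infty\big)^q\le\frac{4M^q}{\log N_n}.
\]
For large $n$, the solutions
$u_n(x,t)=\lambda_nu(x_n+\lambda_nx,t_n+\lambda_n^2t)$ are admissible on
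$[-6,0]$, and
\begin{equation}\label{zoom}
|u_n(0,0)|\to\infty,\qquad \|S_1u_n(0)\|_\infty\to0 .
\end{equation}
We have $\partial_tS_ru_n=\Delta S_ru_n-K_{r^2}*(u_n\otimes u_n)$. Hence
\eqref{B1}, \eqref{oseen} and \eqref{apriori} give
\begin{equation}\label{lip}
r|S_ru_n|+r^2|\nabla S_ru_n|+r^2|\partial_rS_ru_n|+r^3|\partial_tS_ru_n|\le C
\end{equation}
for $(x,t,r)\in\R^d\times[-3,0]\times(0,1]$.

\begin{lem}\label{limit}
Along a subsequence, $u_n(t)\rightharpoonup v(t)$ weakly in $L^2(W\,dx)$ for
every $t\in[-3,0]$. The limit is divergence free, it satisfies
\eqref{B1}--\eqref{B3} and \eqref{lip}, and $v(0)=0$. For each $\rho\in(0,1]$,
\begin{equation}\label{Lconv}
\Lambda(u_n;z,\rho)\to\Lambda(v;z,\rho)\quad
\text{locally uniformly in }z\in\R^d\times[-2,0].
\end{equation}
\end{lem}

\begin{proof}
By \eqref{lip} and the Arzel\`a--Ascoli theorem, a subsequence of $S_ru_n(x,t)$
converges locally uniformly on $\R^d\times[-3,0]\times(0,1]$. For each $t$, the
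sequence $u_n(t)$ is bounded in $L^2(W\,dx)$ by \eqref{apriori}. Its weak
cluster points have the same heat flow, so they coincide. This defines $v(t)$,
and $S_ru_n(t)\to S_rv(t)$ pointwise for all $r>0$. The divergence condition and
the pointwise and Lipschitz bounds pass to the limit, and so do \eqref{B2} and
\eqref{B3} by Fatou's lemma.

By \eqref{zoom}, $S_1v(0)=0$, and the Fourier transform shows that $v(0)=0$.
Lastly, by \eqref{B1},
\begin{equation}\label{tail}
\text{the range $|y|\ge R$ contributes at most $CR^{-\kappa}$ to \eqref{Lambda},}
\end{equation}
for $u_n$ and $v$ alike. So \eqref{Lconv} follows from the locally uniform
convergence of $S_ru_n$.
\end{proof}

Let $\omega_{ij}=\partial_iv_j-\partial_jv_i$ be the vorticity of $v$. We find
two kinds of regions in which Theorem~\ref{carleman} applies to it. The first
comes from $p<\infty$ and the second from $q<\infty$.

\begin{lem}\label{regions}
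The vorticity $\omega$ is continuous on $\Omega\times\bar I$ and satisfies
\eqref{vort} in the following cases:
\begin{itemize}
\item[\rm(i)] $\Omega=\{x_1>R\}$ with $R$ large, and $I=(-1,0)$;
\item[\rm(ii)] $\Omega=\R^d$, and $I$ is a suitable subinterval of any given
open interval $J\subset(-1,0)$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1.} We claim that it suffices to find $0<\sigma\le\rho\le1$ such that
\begin{equation}\label{good}
\Lambda(v;\cdot,\rho)\le\tfrac12\quad\text{on }Q(z,\sigma),\quad
\text{for every }z\in\Omega\times\bar I .
\end{equation}
Indeed, let $z$ range over a compact subset of $\Omega\times\bar I$. For large
$n$, \eqref{Lconv} and Proposition~\ref{crit} give
$|u_n|\le C_*/\rho\le C_*/\sigma$ on all these cylinders. By
Lemma~\ref{serrin}, $|\nabla^ku_n(z)|\le C_k\sigma^{-k-1}$. The vorticity
$\omega^n$ of $u_n$ solves
\[
(\partial_t-\Delta)\omega^n_{ij}
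=-u_n\cdot\nabla\omega^n_{ij}-\partial_iu_{n,k}\,\omega^n_{kj}-\partial_ju_{n,k}\,\omega^n_{ik}.
\]
So on the compact set $\nabla^k\omega^n$ and $\partial_t\nabla^k\omega^n$ are
bounded, and $\omega^n$ satisfies the inequality in \eqref{vort}. The constants
depend neither on $n$ nor on the compact set. By the Arzel\`a--Ascoli theorem
and Lemma~\ref{limit}, $\nabla^k\omega^n\to\nabla^k\omega$ locally uniformly on
$\Omega\times\bar I$, and $\partial_t\omega^n\to\partial_t\omega$ weakly* in
$L^\infty_{loc}$. The claim follows.

\emph{Step 2.} On $\R^d\times[-3,0]\times[\eta\theta,\eta]$, the function
$(x,t,r)\mapsto S_rv(x,t)$ is Lipschitz by \eqref{lip} and belongs to $L^p$ by
\eqref{B2}. Hence it tends to $0$ uniformly as $|x|\to\infty$. In view of
\eqref{tail}, $\Lambda(v;(x,t),1)\to0$ as $|x|\to\infty$, uniformly in
$t\in[-2,0]$. This gives \eqref{good} in case (i), with $\sigma=\rho=1$.

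\emph{Step 3.} For all $x$ we have
\[
\Lambda(v;(x,t),\rho)\le G_\rho(t):=\int_{\theta\rho}^\rho\|S_{\eta r}v(t-r^2)\|_\infty\,dr,
\]
and $G_\rho$ is continuous by \eqref{lip}. Fubini's theorem and H\"older's
inequality give
\[
\int_{-1}^0G_\rho(t)\,dt
\le\int_{-2}^0\int_{\theta\rho}^\rho\|S_{\eta r}v(t)\|_\infty\,dr\,dt
\le C\int_{-2}^0\Big(\int_0^\rho\big(r\|S_rv(t)\|_\infty\big)^q\,\frac{dr}r\Big)^{1/q}dt .
\]
By \eqref{B3} and dominated convergence, the right side tends to $0$ with
$\rho$. So for small $\rho$ we have $G_\rho<\frac12$ at some $t_1\in J$, and
then on an interval $[t_1-2\sigma^2,t_1]\subset J$ with $0<\sigma\le\rho$. This
gives \eqref{good} in case (ii), with $I=(t_1-\sigma^2,t_1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Since $v(0)=0$, Lemma~\ref{regions}(i) and Theorem~\ref{carleman}(i) show that
$\omega=0$ on $\{x_1>R\}\times(-1,0)$. By Lemma~\ref{regions}(ii) and
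Theorem~\ref{carleman}(ii), $\omega(t)=0$ on all of $\R^d$ for a dense set of
times $t\in(-1,0)$. At such a time $\Delta v_j=\partial_i\omega_{ij}=0$, so
$v(t)=S_rv(t)$ for all $r$. Letting $r\to\infty$ in \eqref{B1} gives $v(t)=0$.

As $S_rv$ is continuous in $t$, it vanishes for $-1\le t\le0$ and $0<r\le1$.
Therefore $\Lambda(v;0,1)=0$. By \eqref{Lconv} and Proposition~\ref{crit},
$|u_n(0,0)|\le C_*$ for large $n$. This contradicts \eqref{zoom}, and the
theorem is proved. \qed

\section{Suitable weak solution in $\dot B^{-1}_{\infty,\infty}$}\label{sws}

We now localize the weighted estimate. Here $p$ only serves to fix the weight,
and we take $p=2d$.

\begin{proof}[Proof of Theorem~\ref{local}]
Let $\epsilon_1=\rho^\gamma$, where $\rho\in(0,\frac12]$ will be chosen in
Step~2. Until then no constant depends on $\rho$. Take cutoff functions with
values in $[0,1]$,
\[
\chi\in C_0^\infty(B(1)),\ \ \chi=1\text{ on }B(7/8),\qquad
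\zeta\in C_0^\infty(B(3/4)),\ \ \zeta=1\text{ on }B(5/8),
\]
and put $f=\chi u$. Statements at a fixed time hold for almost every time.

\emph{Step 1. Localization.} Pairing
$u=S_hu-\int_0^{h^2}\Delta e^{s\Delta}u\,ds$ with a test function $\psi$ gives
\[
|\langle u,\psi\rangle|\le M\big(h^{-1}\|\psi\|_1+2h\|\Delta\psi\|_1\big).
\]
Let $\psi$ be $\chi$ times a translate of the kernel of $S_r$, and let
$h=\min\{r,1\}$. We find that $f(t)$ satisfies \eqref{B1} with $CM$ in place of
$M$, so \eqref{FL} applies to its rescalings. Also
$\|f\|_4^4\le C\|\nabla f\|_2^2$ by \eqref{hedberg}, and hence
\begin{equation}\label{unweighted}
\int_{-1}^0\!\int\big(|f|^2+|\nabla f|^2+|f|^3+|P_f|^{3/2}\big)\le C .
\end{equation}

The function $H=P-P_f$ is harmonic in $B(7/8)$. Let
$\phi\in C_0^\infty(B(1/8))$ be radial with integral $1$. By the mean value
property,
$\nabla H=\nabla\phi*P-(\mathcal R_i\mathcal R_j\nabla\phi)*(f_if_j)$ on
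$B(3/4)$. Therefore
\begin{equation}\label{harm}
m(t):=\|\nabla H(t)\|_{L^\infty(B(3/4))}\le C\big(\|P(t)\|_{L^1(B(1))}+1\big),\qquad
\int_{-1}^0m\le C .
\end{equation}

\emph{Step 2. The weighted energy is bounded.} Fix $z_0\in Q(1/2)$ and use the
notation \eqref{Ur} with $f$ in place of $u$. Put
$\mathcal E(t)=\int|f|^2w=r^{-\beta}E(U_r)$. Then
$\mathcal E\le Cr^{-\gamma}\epsilon_1$, so $\mathcal E\le C$ when $r\ge\rho$.

Choose a Lebesgue point $t_1\in(t_0-2\rho^2,t_0-\rho^2)$ of
$t\mapsto\int|u|^2\zeta w$. For $t_1<t<t_0$, use \eqref{lei} with $\varphi$
equal to $\zeta w$ times a time cutoff that tends to the indicator of
$(t_1,\infty)$. On the support of $\zeta$ we have $u=f$ and $P=P_f+H$.

Outside $B(5/8)$ we have $w+|\nabla w|\le C$. So by \eqref{unweighted} and
$\|f(t)\|_2\le1$, removing $\zeta$ from the left side costs at most $C$. For the
same reason, the terms that contain a derivative of $\zeta$ but not $H$ total at
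most $C$. Since $\dv u=0$ and $\int\zeta w\le C$, the term with $H$ obeys
\[
\Big|\int Hu\cdot\nabla(\zeta w)\Big|=\Big|\int\zeta w\,f\cdot\nabla H\Big|\le Cm(1+\mathcal E).
\]
Using \eqref{scale} and \eqref{harm}, we arrive at
\[
\mathcal E(t)+2\int_{t_1}^tr^{-\beta-2}D\,ds
\le C+\int_{t_1}^t\big(r^{-\beta-2}F+Cm\mathcal E\big)\,ds,\qquad r=\sqrt{t_0-s}.
\]
By \eqref{FL}, $F\le D+C(r^\beta\mathcal E)^{1+\delta}$. Consequently
\[
\mathcal E(t)\le Y(t):=C_1+C_1\int_{t_1}^t\big(m+r^{\beta\delta-2}\mathcal E^\delta\big)\mathcal E\,ds .
\]
The function $Y$ is locally absolutely continuous on $[t_1,t_0)$, and
$\int_{t_1}^{t_0}r^{\beta\delta-2}ds\le C\rho^{\beta\delta}$. As long as
$Y\le N$, Gronwall's inequality gives
$Y\le C_2\exp(C_2\rho^{\beta\delta}N^\delta)$, with $C_2\ge C_1$ independent of
$N$. Take $N=3C_2$, and then $\rho$ so small that
$C_2\rho^{\beta\delta}N^\delta\le1$. Then $Y$ never reaches $N$. Hence
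$\mathcal E\le C$ on $(-1,t_0)$, that is, $E(U_r)\le Cr^\beta$.

\emph{Step 3. The pointwise bound.} Let
$V(t)=-\int_{-1}^tK_{t-s}*(f\otimes f)(s)\,ds$. By (b), $\|V(t)\|_1\le C$. By
\eqref{oseen}, Step~2 and $\beta>1$,
\[
|V(z_0)|\le C\int_0^1r^{\beta-2}\,dr\le C\qquad\text{for all }z_0\in Q(1/2).
\]
On $B(3/4)\times(-1,0)$ we have $(\partial_t-\Delta)(u-V)=-\nabla H$ and
$\Delta\nabla H=0$. Thus
\[
Z=u-V+\int_{-1}^t\nabla H\,ds
\]
solves the heat equation there, and its $L^1$ norm is at most $C$. The interior
estimate for the heat equation gives $|Z|\le C$ on $Q(1/2)$. Together with
\eqref{harm}, this proves $|u|\le C$ almost everywhere in $Q(1/2)$.
\end{proof}

\end{document}
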